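\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thma}{Theorem}
\renewcommand*{\thethma}{\Alph{thma}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}(\mathcal{A})}
\newcommand{\OA}{\mathcal{O}(\mathcal{A})}
\newcommand{\I}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\oc}{\otimes_c}
\newcommand{\os}{\otimes_s}

\title{The Drinfeld Centre of a Symmetric Fusion Category Inherits its 2-Fold Monoidal Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wasserman's theorem that the convolution and symmetric tensor products make the Drinfeld centre of a symmetric fusion category a braided bilax 2-fold tensor category. Universal properties reduce the coherence axioms to equalities between permutations of tensor factors. Neither Tannaka duality nor string diagram computations are needed.

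One normalisation in the original statement has to be corrected. A composite of unit morphisms, asserted there to be the identity, is multiplication by the global dimension. We show that already for $\Rep(\mathbb{Z}/2)$ no choice of structure removes this factor.
\end{abstract}

\tableofcontents

\section{Introduction}

Two unital multiplications on a set that satisfy the interchange law are equal and commutative: this is the Eckmann--Hilton argument. For two monoidal structures on a category the interchange law becomes a morphism, and if that morphism need not be invertible, the two structures can remain different. The resulting 2-fold monoidal categories arose in the study of iterated loop spaces \cite{BFSV}. The version with two different units is also called duoidal, or 2-monoidal \cite{AM}.

Let $\A$ be a symmetric fusion category. Besides its usual convolution product $\oc$, the Drinfeld centre $\Z$ has a symmetric tensor product $\os$, constructed by Wasserman \cite{Wsym}. When $\A=\Rep(G)$, the centre consists of conjugation-equivariant vector bundles on $G$, and $\os$ is the fibrewise product. In \cite{W}, Wasserman compared the two products in both directions and checked the coherence axioms one at a time with string diagrams. Our aim is a simpler proof of the following result, whose terms are recalled in Section~\ref{sec:2fold}.

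\begin{thma}\label{thm:A}
Let $\A$ be a symmetric fusion category of global dimension $D$ over an algebraically closed field of characteristic zero. Then $(\Z,\oc,\os)$ is a vertically symmetric braided bilax 2-fold tensor category. Its lax and oplax compatibility morphisms $(\eta,u_0,u_1,u_2)$ and $(\zeta,v_0,v_1,v_2)$ satisfy
\begin{equation}\label{eq:incl}
\eta\zeta=\id,\qquad u_0v_0=\id,\qquad u_1v_2=\id,\qquad v_1u_2=D\cdot\id,
\end{equation}
and $u_1$ and $v_2$ are isomorphisms.
\end{thma}

This is \cite[Theorem A]{W} with one correction. The term \emph{strongly inclusive} used there stands for the last sentence of Theorem~\ref{thm:A}, but with $v_1u_2=\id$. \emph{With that normalisation the theorem is false.} Proposition~\ref{prop:D} shows that for $\A=\Rep(G)$ with $G$ abelian, every bilax structure with $\eta\zeta=\id$ has $v_1u_2=|G|\cdot\id$. The factor counts the ways of writing a group element as a product of two. Everything else is proved as stated in \cite{W}. Since $D\neq0$, the morphism $u_2$ is still a split inclusion, with retraction $D^{-1}v_1$.

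The idea of the proof is that $x\os y$ is the universal subobject, and also the universal quotient, of $x\otimes y$ on which the half-braidings of $x$ and $y$ agree. Its unit has two similar universal properties. Each compatibility morphism is then induced by a permutation of tensor factors in $\A$. A single lemma gives all the axioms that do not involve the braiding of $\oc$, and the remaining ones follow from naturality of the half-braidings.

The closest earlier work, apart from \cite{W}, is by Aguiar, Haim and L\'opez Franco \cite[Theorem 5.3]{AHL}. They use universal multilinear maps to construct duoidal structures on algebras over a monad, for instance on modules over a commutative bimonoid; see \cite{SS} for bimodules and bicomodules. We borrow this use of universal properties. One could approach the lax half of Theorem~\ref{thm:A} through their result, by identifying $\Z$ with modules over a coend \cite{DS} and $\os$ with a relative tensor product; compare \cite{BZBJ} and the introduction of \cite{Tham}. The argument below needs no such identification, and also gives the oplax half, the braidings and \eqref{eq:incl}.

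The preliminary lemmas are known in substance. Lemma~\ref{lem:slide} is the sliding property of the regular colour, and Lemma~\ref{lem:unit}(b) is a case of the two-sided adjunction for the forgetful functor \cite{Kir}. Lemmas~\ref{lem:Pi} and~\ref{lem:univ} correspond to properties of $\os$ found in \cite{Wsym,Tham}. We prove all of them here.

Section~\ref{sec:prelim} sets up notation, establishes the universal properties and recalls the axioms. Section~\ref{sec:main} proves Theorem~\ref{thm:A} and shows that the factor $D$ is unavoidable.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We treat $\A$ as strict, with unit $\one$ and symmetry $s$, and often write $ab$ for the object $a\otimes b$. Let $\OA\ni\one$ be a set of representatives of the simple objects. Traces and dimensions are those defined by the symmetry. We use the standard facts that $d_i=d_{i^*}\neq0$ for simple $i$ \cite[Proposition 4.8.4]{EGNO}, and that $D=\sum_{i\in\OA}d_i^2\neq0$ \cite[Theorem 2.3]{ENO}.

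A morphism involving only some factors of a tensor product is applied to the whole product by moving those factors together with $s$ and tensoring with identities. We omit this from the notation. Morphisms involving disjoint sets of factors commute. Different letters denote different factors, even when the objects are equal.

\subsubsection{Half-Braidings as Operators}

Fix $y\in\A$. A family of automorphisms $E_a$ of $ay$, natural in $a\in\A$, is \emph{multiplicative} if
\[
E_\one=\id\qquad\text{and}\qquad E_{ab}=E_aE_b\ \text{ on }aby.
\]
Naturality with respect to $s_{a,b}$ then gives $E_aE_b=E_bE_a$.

For $x\in\Z$ with half-braiding $\beta^x_a\colon ax\to xa$, put $T^x_a=s_{x,a}\beta^x_a$. The hexagon axiom says exactly that $T^x$ is multiplicative. A morphism $f\colon x\to y$ of $\A$ belongs to $\Z$ if and only if $T^y_af=fT^x_a$ for all $a$; we then call it \emph{central}. The convolution product $x\oc y$ has underlying object $xy$, and its unit $\I_c$ has underlying object $\one$. Their half-braidings, and the braiding $\beta$ of $\oc$, are given by
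\begin{equation}\label{eq:conv}
T^{x\oc y}_a=T^y_aT^x_a,\qquad T^{\I_c}_a=\id,\qquad \beta_{x,y}=s_{x,y}T^y_x.
\end{equation}

\subsubsection{Averaging over Simple Objects}

For endomorphisms $F_i$ of $iy$, write
\[
\int_iF_i=\sum_{i\in\OA}d_i\,\tr_i(F_i)\ \in\ \mathrm{End}(y),
\]
where $\tr_i$ is the partial trace. (Another ribbon structure changes $d_i$ and $\tr_i$ by the same sign, so gives the same average.) We have $\int_i\id=D\cdot\id$. Two averages can be interchanged, and morphisms not involving the factor $i$ can be moved in and out of $\int_i$.

Let $p_a$ be the projection of $a$ onto its $\one$-isotypic summand. It is natural in $a$, and
\begin{equation}\label{eq:p}
\int_ip_{ai}=\id_a.
\end{equation}
Indeed, by naturality we may take $a$ simple, so that the left side is a scalar. Its trace is $\sum_id_i\dim\A(\one,ai)=d_a\neq0$, so the scalar is $1$.

\begin{lem}\label{lem:slide}
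If $E$ is multiplicative, then $E_a\int_iE_i=\int_iE_i=\int_iE_i^{-1}$ for all $a\in\A$.
\end{lem}

\begin{proof}
Naturality and $E_\one=\id$ give $E_bp_b=p_b$ for every $b$. For $b=aij$ this reads $E_aE_i\,p_{aij}=E_j^{-1}p_{aij}$. Using \eqref{eq:p} twice,
\[
E_a\int_iE_i=\int_i\int_jE_aE_i\,p_{aij}=\int_j\int_iE_j^{-1}p_{aij}=\int_jE_j^{-1}.
\]
The case $a=\one$ identifies the right side with $\int_iE_i$.
\end{proof}

\subsection{The Symmetric Tensor Product}

\subsubsection{Definition}

For $x,y\in\Z$, define an endomorphism of $xy$ by
\[
\Pi=\Pi_{x,y}=\frac1D\int_iE_i,\qquad\text{where } E_a=(T^y_a)^{-1}T^x_a.
\]

\begin{lem}\label{lem:Pi}
The morphism $\Pi$ is an idempotent commuting with $T^x_a$ and $T^y_a$. Moreover $T^x_a\Pi=T^y_a\Pi$ and $s\,\Pi_{x,y}=\Pi_{y,x}\,s$.
\end{lem}

\begin{proof}
Each of $T^x_a,T^y_a$ commutes with each of $T^x_b,T^y_b$. Hence they commute with $\Pi$, and $E$ is multiplicative. Lemma~\ref{lem:slide} gives $E_a\Pi=\Pi$, that is, $T^x_a\Pi=T^y_a\Pi$. Averaging $E_i\Pi=\Pi$ gives $\Pi^2=\Pi$. Exchanging $x$ and $y$ replaces $E$ by $E^{-1}$, which has the same average.
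\end{proof}

To describe the unit, consider the object $\I_s=\bigoplus_{i\in\OA}ii^*$ of $\A$. Let $\delta_a\colon a\to a\I_s$ be the natural family which on a simple object is $\id\otimes\mathrm{coev}\colon i\to(ii^*)i$, with $ii^*$ regarded as a summand of $\I_s$. By duality and semisimplicity, there is a bijection
\begin{equation}\label{eq:coend}
\A(\I_sw,y)\ \cong\ \{\text{natural families } aw\to ay\},\qquad F\mapsto(F\delta_a)_a.
\end{equation}
So we may define and compare morphisms out of $\I_sw$ by composing with the $\delta_a$.

\begin{df}[\cite{Wsym}, {\cite[Definition 5]{W}}]\label{df:sym}
Split $\Pi_{x,y}=\iota\pi$ with $\pi\iota=\id$. The \emph{symmetric tensor product} $x\os y$ is the image of $\Pi_{x,y}$, with $T^{x\os y}_a=\pi T^x_a\iota$. Its action on morphisms, its symmetry and its associator are
\[
f\os g=\pi(f\otimes g)\iota,\qquad\sigma=\pi s\iota,\qquad\alpha=\pi_R\iota_L.
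\]
Here $\iota_L=(\iota\otimes\id)\iota$ and $\pi_L=\pi(\pi\otimes\id)$ are the inclusion and projection between $(x\os y)\os z$ and $xyz$, and $\iota_R,\pi_R$ are those for $x\os(y\os z)$.

The unit is $\I_s$, with half-braiding determined by $T^{\I_s}_a\delta_b=\delta_{ab}$. The unitors are $\lambda=\mu\iota$ and $\rho=\lambda\sigma$, where $\mu\colon\I_sx\to x$ is determined by $\mu\delta_a=T^x_a$.
\end{df}

These formulas transcribe the pictures in \cite{W}. The ring drawn there meets each of the strands $x,y$ once by the symmetry and once by the half-braiding, in opposite senses, which gives $\Pi$. Expanding $\delta_{ai}$ in dual bases of $\A(ai,j)$ and $\A(j,ai)$ gives the half-braiding drawn for $\I_s$. Finally, $\mu$ evaluates $ii^*$ after passing $i$ through the half-braiding of $x$.

\subsubsection{Universal Properties}

Let $x,y,z\in\Z$. Call morphisms $f\colon z\to xy$ and $g\colon xy\to z$ of $\A$ \emph{bicentral} if, respectively,
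\[
T^x_af=fT^z_a=T^y_af,\qquad gT^x_a=T^z_ag=gT^y_a\qquad\text{for all }a.
\]

\begin{lem}\label{lem:univ}
\begin{enumerate}[(a)]
\item The morphisms $\iota$ and $\pi$ are bicentral. If $f$ and $g$ are bicentral, then $\pi f$ and $g\iota$ are central, $\iota\pi f=f$ and $g\iota\pi=g$.
\item The morphisms $\iota$ and $\pi$ are natural in $x,y\in\Z$, and
\[
\iota\sigma=s\iota,\qquad\sigma\pi=\pi s,\qquad\iota_R\alpha=\iota_L,\qquad\alpha\pi_L=\pi_R.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Bicentrality of $\iota$ and $\pi$ restates Lemma~\ref{lem:Pi}, and implies that $\pi f$ and $g\iota$ are central. We have $E_if=f$ and $gE_i=g$, and averaging gives $\Pi f=f$ and $g\Pi=g$.

(b) Tensor products of central morphisms commute with $\Pi$, and so does $s$ by Lemma~\ref{lem:Pi}. This gives naturality and the equations for $\sigma$. By (a), $\iota_L\pi_L=\Pi_{y,z}\Pi_{x,y}$ and $\iota_R\pi_R=\Pi_{x,y}\Pi_{y,z}$. These are equal, since $\Pi_{x,y}$ commutes with $T^y$ and $T^z$. The equations for $\alpha$ follow.
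\end{proof}

Define morphisms $e\colon\one\to\I_s$ and $\epsilon\colon\I_s\to\one$ of $\A$ by $e=\delta_\one$ and $\epsilon\delta_a=Dp_a$. Thus
\begin{equation}\label{eq:e}
\delta_a=T^{\I_s}_ae,\qquad\epsilon\,T^{\I_s}_ae=Dp_a.
\end{equation}

\begin{lem}\label{lem:unit}
Let $x\in\Z$.
\begin{enumerate}[(a)]
\item We have $\lambda=\epsilon\iota$ and $\lambda^{-1}=\pi e$, and likewise for $\rho$.
\item The following maps are bijections:
\[
\Z(\I_s,x)\to\A(\one,x),\ F\mapsto Fe,\qquad
\Z(x,\I_s)\to\A(x,\one),\ F\mapsto\epsilon F.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $\pi$ is bicentral,
\[
\pi\delta_a=\pi T^{\I_s}_ae=\pi T^x_ae=\pi eT^x_a=\pi e\mu\delta_a.
\]
So $\pi=\pi e\mu$, and $(\pi e)\lambda=\id$. On the other hand, \eqref{eq:e} gives
\[
(\epsilon\iota)(\pi e)=\epsilon\,\Pi_{\I_s,x}\,e=\int_i(T^x_i)^{-1}p_i=\id_x,
\]
because only $i=\one$ contributes. Thus $\pi e$ is invertible, with inverse $\lambda=\epsilon\iota$. It is central and natural by Lemma~\ref{lem:univ}, which also gives the formulas for $\rho=\lambda\sigma$.

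(b) A central $F\colon\I_s\to x$ satisfies $F\delta_a=T^x_aFe$, so it is determined by $Fe$. Conversely, given $f\colon\one\to x$, define $F$ by $F\delta_a=T^x_af$. Then $Fe=f$, and $F$ is central because
\[
FT^{\I_s}_a\delta_b=F\delta_{ab}=T^x_aT^x_bf=T^x_aF\delta_b.
\]

Given $f\colon x\to\one$, put $F=(\id_{\I_s}\otimes f)\iota\lambda^{-1}\colon x\to\I_s$. It is central because $\iota$ is bicentral, and $\epsilon F=f$ by (a). If $F$ is central and $\epsilon F=0$, then $\rho(\id_{\I_s}\os F)=(\id\otimes\epsilon F)\iota=0$. Hence $\id_{\I_s}\os F=0$, and $F=0$ by naturality of $\lambda$.
\end{proof}

\subsection{2-Fold Monoidal Categories}\label{sec:2fold}

\begin{df}\label{df:lax}
Let $(\otimes_1,\I_1)$ and $(\otimes_2,\I_2)$ be monoidal structures on a category. A \emph{lax 2-fold monoidal structure} consists of a natural transformation
\[
\eta\colon(x\otimes_1x')\otimes_2(y\otimes_1y')\to(x\otimes_2y)\otimes_1(x'\otimes_2y')
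\]
and morphisms $u_0\colon\I_2\to\I_1$, $u_1\colon\I_1\otimes_2\I_1\to\I_1$ and $u_2\colon\I_2\to\I_2\otimes_1\I_2$. With associators and unitors understood, they satisfy the following axioms.
\begin{enumerate}[({A}1)]
\item $\eta(\eta\otimes_2\id)=\eta(\id\otimes_2\eta)$ on $(x\otimes_1x')\otimes_2(y\otimes_1y')\otimes_2(z\otimes_1z')$, and\\
$(\eta\otimes_1\id)\eta=(\id\otimes_1\eta)\eta$ on $(x\otimes_1x'\otimes_1x'')\otimes_2(y\otimes_1y'\otimes_1y'')$.
\item $\eta(u_2\otimes_2\id)=\id=\eta(\id\otimes_2u_2)$ on $x\otimes_1y$, and\\
$(u_1\otimes_1\id)\eta=\id=(\id\otimes_1u_1)\eta$ on $x\otimes_2y$.
\item $(\I_1,u_1,u_0)$ is a monoid for $\otimes_2$, and $(\I_2,u_2,u_0)$ is a comonoid for $\otimes_1$.
\end{enumerate}
Braidings $\beta_1$ of $\otimes_1$ and $\beta_2$ of $\otimes_2$ are \emph{compatible} with this structure if, respectively,
\begin{enumerate}[({B}1)]
\item $\beta_1\eta=\eta(\beta_1\otimes_2\beta_1)$ and $\beta_1u_2=u_2$;
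\item $\eta\beta_2=(\beta_2\otimes_1\beta_2)\eta$ and $u_1\beta_2=u_1$.
\end{enumerate}
\end{df}

Axioms (A1)--(A3) are those of \cite[Definition 6.1]{AM}. They imply those of \cite[Definition 9]{W}, where the unit and counit laws in (A3) are replaced by squares that commute by naturality of the unitors.

\begin{df}[{\cite[Definitions 10--12]{W}}]
An \emph{oplax} structure $(\zeta,v_0,v_1,v_2)$ is a lax structure with the roles of $\otimes_1$ and $\otimes_2$ exchanged. A \emph{bilax} structure is a lax structure together with an oplax one. It is \emph{braided} if both products have braidings compatible with both structures, and \emph{vertically symmetric} if moreover $\beta_2$ is a symmetry. One speaks of a 2-fold \emph{tensor} category if the category is linear and both products are bilinear.
\end{df}

\section{The Drinfeld Centre as a Bilax 2-Fold Monoidal Category}\label{sec:main}

We now prove Theorem~\ref{thm:A}, with $\otimes_1=\oc$ and $\otimes_2=\os$. Both products are bilinear by definition. We construct the compatibility morphisms, check the axioms, and then prove \eqref{eq:incl}.

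\subsection{Compatibility Morphisms}

\subsubsection{The Comparison Morphisms}

Let $m$ exchange the two middle factors of a fourfold product in $\A$. As in \cite{W}, put
\begin{align*}
\eta=(\pi\otimes\pi)m\iota&\colon(x\oc x')\os(y\oc y')\to(x\os y)\oc(x'\os y'),\\
\zeta=\pi m(\iota\otimes\iota)&\colon(x\os y)\oc(x'\os y')\to(x\oc x')\os(y\oc y').
\end{align*}

\begin{lem}
The morphisms $\eta$ and $\zeta$ are central and natural, and
\begin{equation}\label{eq:etazeta}
\eta\pi=(\pi\otimes\pi)m,\qquad\iota\zeta=m(\iota\otimes\iota).
\end{equation}
\end{lem}

\begin{proof}
Since $\pi$ is bicentral,
\[
(\pi\otimes\pi)T^{x'}_aT^x_a=T^{x'\os y'}_aT^{x\os y}_a(\pi\otimes\pi)=(\pi\otimes\pi)T^{y'}_aT^y_a.
\]
By \eqref{eq:conv}, this says that $(\pi\otimes\pi)m$ is bicentral for the pair $x\oc x'$, $y\oc y'$. In the same way $m(\iota\otimes\iota)$ is bicentral. Now apply Lemma~\ref{lem:univ}.
\end{proof}

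\subsubsection{The Unit Morphisms}

Since $\Pi_{\I_c,\I_c}=\id$, the morphisms $u_1=\iota\colon\I_c\os\I_c\to\I_c$ and $v_2=\pi$ are mutually inverse central isomorphisms. By Lemma~\ref{lem:unit}(b), there are unique central morphisms
\[
u_0\colon\I_s\to\I_c,\quad u_2\colon\I_s\to\I_s\oc\I_s,\quad v_0\colon\I_c\to\I_s,\quad v_1\colon\I_s\oc\I_s\to\I_s
\]
such that
\begin{equation}\label{eq:units}
u_0e=\id,\qquad u_2e=e\otimes e,\qquad\epsilon v_0=\id,\qquad\epsilon v_1=\epsilon\otimes\epsilon.
\end{equation}

\subsection{Coherence}

\subsubsection{Unitor, Associator and Symmetry Coherence}

An \emph{expression} $W$ is formed using $\oc$ and $\os$ from the symbols $\I_c,\I_s$ and from distinct letters standing for objects of $\Z$. Let $|W|$ be the product in $\A$ of its letters, in order. Define morphisms $\pi_W\colon|W|\to W$ and $\iota_W\colon W\to|W|$ of $\A$ recursively:
\[
\begin{array}{c|cccc}
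W&\text{a letter or }\I_c&\I_s&U\oc V&U\os V\\\hline
\pi_W&\id&e&\pi_U\otimes\pi_V&\pi(\pi_U\otimes\pi_V)\\
\iota_W&\id&\epsilon&\iota_U\otimes\iota_V&(\iota_U\otimes\iota_V)\iota
\end{array}
\]
Call $W$ \emph{plain} if it is the symbol $\I_s$ or does not contain that symbol. For plain $W$, a central morphism out of $W$ is determined by its composite with $\pi_W$, and one into $W$ by its composite with $\iota_W$. In the first case this is Lemma~\ref{lem:unit}(b), and in the second it follows from $\pi_W\iota_W=\id$.

The \emph{basic} morphisms between expressions are the identities, the associators and unitors of both products, their inverses, and $\sigma$. A \emph{lax composite} is formed from basic morphisms and $\eta,u_0,u_1,u_2$ by composition, $\oc$ and $\os$. An \emph{oplax composite} uses $\zeta,v_0,v_1,v_2$ instead.

\begin{lem}\label{lem:coh}
Two lax composites $V\to W$ are equal if $V$ is plain. Two oplax composites $V\to W$ are equal if $W$ is plain.
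\end{lem}

\begin{proof}
The expressions $V$ and $W$ have the same letters. Let $\tau\colon|V|\to|W|$ be the permutation in $\A$ that matches them. It suffices to show that
\[
f\pi_V=\pi_W\tau\quad\text{for lax }f,\qquad\qquad\iota_Wf=\tau\iota_V\quad\text{for oplax }f.
\]
Each equation is preserved by composition, inversion and $\oc$, and also by $\os$, since $\pi$ and $\iota$ are natural. So we need only check the generators, and by naturality of $s$ we may take their arguments to be letters. For the associators and unitors of $\oc$ there is nothing to check. For those of $\os$ and for $\sigma$, the equations are Lemmas~\ref{lem:univ}(b) and~\ref{lem:unit}(a). For $u_1$ and $v_2$ they say $\iota\pi=\id_\one$. For the other compatibility morphisms they are \eqref{eq:etazeta} and \eqref{eq:units}.
\end{proof}

Each equation in (A1) and (A2) has a source and a target not containing $\I_s$. The monoid laws in (A3), written with target $\I_1$, have source $\I_1$ or $\I_1\otimes_2\I_1\otimes_2\I_1$. The comonoid laws, written with source $\I_2$, have target $\I_2$ or $\I_2\otimes_1\I_2\otimes_1\I_2$. So all sources are plain for the lax structure, where $\I_1=\I_c$, and all targets are plain for the oplax structure, where $\I_2=\I_c$. The equations expressing compatibility with $\sigma$ do not contain $\I_s$ at all. Lemma~\ref{lem:coh} therefore proves (A1)--(A3) and compatibility with $\sigma$, for both structures.

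\begin{rmk}
Theorem~\ref{thm:A} presupposes that $\os$ is symmetric monoidal \cite{Wsym}. We have not used the pentagon, triangle or hexagon identities for $\os$; they too are instances of Lemma~\ref{lem:coh}.
\end{rmk}

\subsubsection{Braiding Coherence}

\begin{lem}
The braiding $\beta$ of $\oc$ is compatible with both structures:
\[
\beta\eta=\eta(\beta\os\beta),\qquad\beta u_2=u_2,\qquad\zeta\beta=(\beta\os\beta)\zeta,\qquad v_1\beta=v_1.
\]
\end{lem}

\begin{proof}
Put $X=x\os y$ and $X'=x'\os y'$. Use naturality of $T^{X'}$ in its subscript, then $T^{X'}_{xy}=T^{X'}_xT^{X'}_y$, and then bicentrality of $\pi$ and $\iota$. This gives
\[
T^{X'}_X(\pi\otimes\pi)=(\pi\otimes\pi)T^{x'}_xT^{y'}_y,\qquad(\iota\otimes\iota)T^{X'}_X=T^{x'}_xT^{y'}_y(\iota\otimes\iota).
\]
By \eqref{eq:conv} and \eqref{eq:etazeta}, both $\beta\eta\pi$ and $\eta(\beta\os\beta)\pi$ are therefore $T^{x'}_xT^{y'}_y$, followed by the permutation $xx'yy'\to x'y'xy$, followed by $\pi\otimes\pi$. Likewise both $\iota\zeta\beta$ and $\iota(\beta\os\beta)\zeta$ are $\iota\otimes\iota$, followed by $T^{x'}_xT^{y'}_y$, followed by the permutation $xyx'y'\to x'xy'y$. Cancelling $\pi$ and $\iota$ gives the first and third equations.

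The half-braiding of $\I_s$ is natural with respect to the morphisms $e$ and $\epsilon$ of $\A$, and is trivial on $\one$. Hence $\beta(e\otimes e)=e\otimes e$ and $(\epsilon\otimes\epsilon)\beta=\epsilon\otimes\epsilon$. The other two equations follow from \eqref{eq:units} and Lemma~\ref{lem:unit}(b).
\end{proof}

\subsection{Inclusivity}

\begin{lem}
The equations \eqref{eq:incl} hold.
\end{lem}

\begin{proof}
We have seen that $u_1$ and $v_2$ are mutually inverse. By \eqref{eq:etazeta},
\[
\eta\zeta=\eta\pi\iota\zeta=(\pi\otimes\pi)mm(\iota\otimes\iota)=\id.
\]
For the pair $\I_s,\I_c$, the morphisms $\iota\colon\I_s\os\I_c\to\I_s$ and $\pi\colon\I_s\to\I_s\os\I_c$ are central. Lemma~\ref{lem:unit}(a) shows that $\lambda\pi$ and $\iota\lambda^{-1}$ satisfy the equations defining $u_0$ and $v_0$. So $u_0v_0=\lambda\pi\iota\lambda^{-1}=\id$.

Finally, by \eqref{eq:e}, \eqref{eq:units} and centrality of $u_2$,
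\[
\epsilon v_1u_2\delta_a=(\epsilon\otimes\epsilon)T^{\I_s\oc\I_s}_a(e\otimes e)=(\epsilon T^{\I_s}_ae)^2=D^2p_a=D\epsilon\delta_a.
\]
Hence $\epsilon v_1u_2=D\epsilon$, and $v_1u_2=D\cdot\id$ by Lemma~\ref{lem:unit}(b).
\end{proof}

This proves Theorem~\ref{thm:A}. We finish by showing that the factor $D$ does not come from our choice of compatibility morphisms. The argument uses only naturality and (A2), which is parts (b) and (c) of \cite[Definition 9]{W}.

\begin{prop}\label{prop:D}
Let $\A=\Rep(G)$ for a finite abelian group $G$. Every bilax 2-fold monoidal structure on $(\Z,\oc,\os)$ with $\eta\zeta=\id$ satisfies $v_1u_2=|G|\cdot\id$. In particular, if $G$ is nontrivial, none is inclusive in the sense of \cite[Definition 10]{W}.
\end{prop}

\begin{proof}
For $g\in G$, let $X_g$ be the object $\one$, with $T_a$ the action of $g$ on $a$. The $X_g$ are simple and pairwise non-isomorphic, and $X_g\oc X_h=X_{gh}$. Since $\Pi_{X_g,X_h}=|G|^{-1}\sum_\chi\chi(h^{-1}g)$, we have $X_g\os X_g=X_g$, and $X_g\os X_h=0$ for $g\neq h$. The central morphism $\I_s\to\bigoplus_gX_g$ taking $e$ to $(1,\dots,1)$ has the character table as its matrix, so it is an isomorphism. Under this identification the unitors of each $X_g$ are identities.

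Take any bilax structure. The morphisms $u_2$ and $v_1$ are given by scalars
\[
u_{g,h}\colon X_{gh}\to X_g\oc X_h,\qquad v_{g,h}\colon X_g\oc X_h\to X_{gh}.
\]
Let $\eta_{g,h}$ and $\zeta_{g,h}$ be the scalars by which $\eta$ and $\zeta$ map between
\[
(X_g\oc X_h)\os(X_g\oc X_h)\qquad\text{and}\qquad(X_g\os X_g)\oc(X_h\os X_h),
\]
both of which equal $X_{gh}$.

Apply (A2) to $X_g\oc X_h$. The object $(X_{g'}\os X_g)\oc(X_{h'}\os X_h)$ vanishes unless $(g',h')=(g,h)$. So, by naturality, only the summand $X_g\oc X_h$ of $\I_s\oc\I_s$ contributes. The lax and oplax axioms become
\[
\eta_{g,h}u_{g,h}=1,\qquad v_{g,h}\zeta_{g,h}=1.
\]
If $\eta\zeta=\id$, then also $\eta_{g,h}\zeta_{g,h}=1$, and hence $v_{g,h}u_{g,h}=1$. Therefore $v_1u_2$ acts on each summand $X_\ell$ of $\I_s$ by $\sum_{gh=\ell}v_{g,h}u_{g,h}=|G|$.
\end{proof}

\begin{rmk}
The discrepancy enters in the proof of \cite[Lemma 18]{W}. The composite computed there acts on the summand $ii^*$ by $d_i^2/D$, and these scalars, which belong to different summands, are added together.

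One can move the factor to other equations. The morphisms $(D\zeta,Dv_0,D^{-1}v_1,D^{-1}v_2)$ also form an oplax structure compatible with both braidings. For it the last composite in \eqref{eq:incl} is the identity, and the first three are $D$, $D$ and $D^{-1}$.
\end{rmk}

\end{document}
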